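\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uR}{\underline R}
\newcommand{\uV}{\underline{\mathcal V}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathsf D}
\newcommand{\Qi}{Q^{-1}(\epsilon)}

\title{Data compression to within a constant,\\ uniformly in distortion and blocklength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies fixed-length compression of a memoryless source with a density under mean-square error. We show that the logarithm of the minimum code size at blocklength $n$, distortion $d$ and excess-distortion probability $\epsilon$ is $nR(d)+\sqrt{n\cV(d)}\,\Qi+\frac12\log(1+nd)+O(1)$. At a fixed $d$ below the source variance, only a logarithmic moment condition is needed. If the Fisher information $J$ of the source is finite, the remainder stays bounded as $d\to0$, however $n$ and $d$ are related.

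It follows that the penalty $O(\sqrt d)$ in Kostina's approximation of the minimum rate by the Shannon lower bound can be replaced by $o(d)$. The exponent of $d$ cannot be improved further.

For densities that are regular in Kostina's sense, we also find the sharp penalty of undithered lattice quantization: it is $(1+o(1))(Jd/2+\log n/n)$. Thus lattice quantizers fall short of the best codes at first order in $d$.
\end{abstract}

\section{Introduction}

Let $R(n,d,\epsilon)$ be the least rate at which $n$ independent copies of a real random variable $X$ can be encoded so that the mean-square error exceeds $d$ with probability at most $\epsilon$. Under a moment condition, Kostina and Verd\'u \cite{KV} proved that at a fixed $d$,
\begin{equation}
R(n,d,\epsilon)=R(d)+\sqrt{\frac{\cV(d)}n}\,\Qi+O\Big(\frac{\log n}n\Big). \label{eq:KV}
\end{equation}
Here $R(d)$ and $\cV(d)$ are the rate-distortion and rate-dispersion functions, and $Q$ is the Gaussian tail. If $X$ has density $f$, these functions have the explicit proxies
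\begin{equation}
\uR(d)\triangleq h(X)-\tfrac12\log(2\pi ed),\qquad \uV\triangleq\Var[\log f(X)],
\end{equation}
the first of which is the Shannon lower bound. Assuming that $|f'(x)|\le(c_1|x|+c_0)f(x)$, $\E X^4<\infty$ and $\E|\log f(X)|^3<\infty$, Kostina \cite{K} showed that
\begin{equation}
R(n,d,\epsilon)=\uR(d)+\sqrt{\frac{\uV}n}\,\Qi+O(\sqrt d)+O\Big(\frac{\log n}n\Big), \label{eq:K}
\end{equation}
and that a lattice quantizer followed by a lossless coder attains \eqref{eq:K}. Her bounds place the coefficient of $\frac{\log n}{n}$ between $0$ and $\log_2(2\sqrt{\pi e})\approx2.55$.

In this paper we determine $nR(n,d,\epsilon)$ up to a bounded term. Theorem~\ref{thm:main} states that
\begin{equation}
R(n,d,\epsilon)=R(d)+\sqrt{\frac{\cV(d)}n}\,\Qi+\frac{\log(1+nd)}{2n}+O\Big(\frac1n\Big) \label{eq:intro1}
\end{equation}
uniformly in $n\ge1$ and $0<d\le d_1$, for any $d_1<\Var X$. The hypotheses are that $\E|\log f(X)|^3$ and the Fisher information $J$ are finite; both follow from those of \cite{K}. If $d$ is bounded away from zero, no smoothness is required. In terms of the explicit quantities, we obtain (Corollary~\ref{cor:slb})
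\begin{equation}
R(n,d,\epsilon)=\uR(d)+\sqrt{\frac{\uV}n}\,\Qi+o(d)+\frac{\log(1+nd)}{2n}+O\Big(\frac1n\Big), \label{eq:intro2}
\end{equation}
where $o(d)$ is nonnegative and uniform in $n$. Even under the hypotheses of \cite{K}, it cannot be replaced by $O(d^{1+\delta})$ for any $\delta>0$.

The term $\log(1+nd)$ has a geometric meaning. A good code has to cover a sublevel set of the $\mathsf d$-tilted information, and most of the effort goes into a boundary layer across which that information changes by a constant. Within one distortion ball, the information fluctuates by about $\sqrt{nd}$. If $nd\ll1$, a ball fits in the layer. If $nd\gg1$, only a fraction of order $1/\sqrt{nd}$ of it does.

Let $L(n,d,\epsilon)$ be the best rate attainable by the lattice architecture of \cite{K}. Under the hypotheses of \cite{K}, Theorem~\ref{thm:lat} shows that as $n\to\infty$ and $d\to0$ in any manner,
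\begin{equation}
L(n,d,\epsilon)=\uR(d)+\sqrt{\frac{\uV}n}\,\Qi+(1+o(1))\Big(\frac{Jd}2+\frac{\log n}n\Big). \label{eq:intro3}
\end{equation}
So both remainders in \eqref{eq:K} can be reduced for lattices as well, but not to the level of \eqref{eq:intro2}.

The closest prior results concern a fixed $d$. Tan \cite{Tan} proved that the remainder in \eqref{eq:KV} is $\frac{\log n}{2n}+O(\frac1n)$ for finite alphabets, and discusses earlier work of Moulin on that question. For the Gaussian source, the same expansion follows from the bounds of Mahmood \cite{Mah}. Fan \cite{Fan} found the logarithmic redundancy of variable-length codes; under an almost-sure distortion constraint on general alphabets, that result assumes certain covering and concentration estimates. Our converse uses the same device as \cite{Tan,Fan}, a joint concentration bound for the distortion and the tilted information. As in \cite{Tan,Mah}, we avoid a $\log\log n$ loss by averaging the random coding bound.

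The new steps are estimates on the optimal test channel that survive the limit $d\to0$, and a codeword distribution localized to a layer of width $\sqrt{1+nd}$. The latter plays the part of the spherical codebooks used for the Gaussian source in \cite{KV}. The tightness of the Shannon lower bound as $d\to0$ is classical \cite{Linkov,LZ,Koch}. The additive test channel used in those works, together with de Bruijn's identity, bounds the gap $R(d)-\uR(d)$ by $Jd/2$; we show that it is $o(d)$.

Logarithms are natural. We write $\varphi_s$ for the $\mathcal N(0,s)$ density, $G$ for an independent standard Gaussian variable, $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_2$ for the norm of $L^2(\RR)$. Unless stated otherwise, the positive constants $c,C$ may depend on $f$, on $\epsilon$ and on the range $\cD$ defined below. They never depend on $n$ or $d$.

Section~\ref{sec:tilt} studies the $\mathsf d$-tilted information. Section~\ref{sec:lat} evaluates the information at the output of an arbitrary lattice quantizer. Section~\ref{sec:opt}, which does not use Section~\ref{sec:lat}, proves \eqref{eq:intro1} and \eqref{eq:intro2}. Section~\ref{sec:latasy} proves \eqref{eq:intro3}.

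\section{The $\mathsf d$-tilted information and the Shannon lower bound}\label{sec:tilt}

\subsection{Assumptions and parametric representation}

Let $X$ have density $f$ and variance $\sigma^2\le\infty$. Put $\bar f(x)\triangleq\PP[\lfloor X\rfloor=\lfloor x\rfloor]$. We always assume (a) below, and we say when (b) or (c) is assumed.
\begin{enumerate}
\item[(a)] $\E|\log\bar f(X)|^3<\infty$.
\item[(b)] $\sqrt f$ is locally absolutely continuous on $\RR$, and $J\triangleq4\|(\sqrt f)'\|_2^2<\infty$. In this case we write $\rho\triangleq f'/f$, so that $J=\E\rho(X)^2>0$.
\item[(c)] $\log f$ is locally absolutely continuous on $\RR$, $|\rho(x)|\le c_1|x|+c_0$ a.e., and $\E X^4<\infty$.
\end{enumerate}
Condition (c) implies (b). Under (b), $\int|f'|\le\sqrt J$, so $f$ is bounded, and
\[
\E\frac{\bar f(X)}{f(X)}\le1,\qquad \E\frac{f(X)}{\bar f(X)}\le\sum_k\sup_{[k,k+1)}f\le1+\sqrt J .
\]
Hence, under (b), condition (a) is equivalent to $\E|\log f(X)|^3<\infty$. In particular, the hypotheses of \eqref{eq:K} imply (a)--(c). Also $\uV>0$ under (b), since a continuous density cannot take just one nonzero value.

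Throughout, $\cD$ denotes either a compact subinterval of $(0,\sigma^2)$ or, if (b) holds, an interval $(0,d_1]$ with $d_1<\sigma^2$.

Recall that $R(d)=\inf\{I(X;Y):\E(X-Y)^2\le d\}$. The following representation is essentially Csisz\'ar's \cite{Csi}. We include a proof because $\sigma^2$ may be infinite.

\begin{lemma}\label{lem:rep}
For $0<d<\sigma^2$, the function $R$ is differentiable at $d$, and $s\triangleq-1/(2R'(d))$ lies in $[d,\infty)$. The infimum is attained by a unique law of $(X,Y)$, and $\E(X-Y)^2=d$. Let $\nu$ be the law of $Y$, and put
\[
g\triangleq\nu*\varphi_s,\qquad w\triangleq f/g,\qquad K_y(dx)\triangleq w(x)\varphi_s(x-y)\,dx .
\]
Then $(X,Y)$ has law $K_y(dx)\nu(dy)$, and
\begin{equation}
K_y(\RR)=(w*\varphi_s)(y)\le1\quad\text{for all }y\in\RR. \label{eq:kkt}
\end{equation}
The law $\nu$ is not a point mass. Both $s$ and $\nu$ (in the weak topology) are continuous in $d$.
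\end{lemma}

\begin{proof}
By (a), $H(\lfloor X\rfloor)<\infty$, so scalar quantization gives $R(d)<\infty$. The choice $Y=\lfloor X\rfloor1\{|\lfloor X\rfloor|>k\}$ shows that $R(d)\to0$ as $d\to\infty$. An optimal pair exists by tightness and lower semicontinuity. It is not independent, since $d<\sigma^2$. Thus $R(d)>0$ and $\nu$ is not a point mass. By convexity, every subgradient of $R$ at $d$ is negative, and the distortion constraint is active.

Let $-1/(2s)$ be a subgradient. The optimal pair minimizes $I(X;Y)+\E(X-Y)^2/(2s)$. By the Gibbs variational principle,
\[
P_{Y|X=x}(dy)=\varphi_s(x-y)\nu(dy)/g(x),
\]
and $\nu$ maximizes $\E\log(\nu*\varphi_s)(X)$. Differentiating along $(1-t)\nu+t\delta_y$ at $t=0+$, by monotone convergence, gives \eqref{eq:kkt}.

Since neither $X$ nor $Y$ is constant, the displayed formula determines $s$. So $R$ is differentiable, and $s$ is continuous in $d$. Strict concavity of the logarithm determines $g$ a.e.\ on $\{f>0\}$, and analyticity determines it everywhere. Hence $\nu$ is unique. If $d_k\to d$, the optimal laws are tight and their limit points are optimal at $d$, which gives the continuity of $\nu$.

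Finally, equality holds in \eqref{eq:kkt} for $\nu$-a.e.\ $y$, because $\nu$ is the marginal of $Y$. At such $y$ we have $(w*\varphi_s)''(y)\le0$, which says $\E[(X-y)^2|Y=y]\le s$. Therefore $d\le s$.
\end{proof}

In this notation, the $\mathsf d$-tilted information \cite{KV} is
\begin{equation}
\jmath(x)\triangleq-\log g(x)-\tfrac12\log(2\pi s)-\tfrac d{2s}, \label{eq:j}
\end{equation}
with $\E\jmath(X)=R(d)$ and $\Var\jmath(X)=\cV(d)$. For every $y$,
\begin{equation}
f(x)\,dx=\exp\Big(\frac{(x-y)^2-d}{2s}-\jmath(x)\Big)K_y(dx). \label{eq:com}
\end{equation}
We put $Z\triangleq(X-Y)/\sqrt s$ and $\sD\triangleq Z^2/2$.

By \eqref{eq:kkt}, the integral of $w$ over any interval of length $\sqrt s$ is at most $3\sqrt s$. Summing over a partition into such intervals, we get, for every locally absolutely continuous $F\ge0$,
\begin{equation}
\int wF\le3\int\big(F+\sqrt s\,|F'|\big). \label{eq:wF}
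\end{equation}
The following bounds hold uniformly on $\cD$:
\begin{equation}
\E e^{\sD/2}\le C,\qquad \E|\jmath(X)-R(d)|^3\le C. \label{eq:mom}
\end{equation}
For the first, apply \eqref{eq:wF} to $F(x)=\varphi_s(x-y)e^{(x-y)^2/4s}$. For the second, note that $s$ is nondecreasing in $d$, hence bounded on $\cD$, so that $\bar f*\varphi_s\ge c\bar f$. Integrating \eqref{eq:kkt} against $\bar f(y)dy$ gives $\E[\bar f(X)/g(X)]\le C$. Also $\E g(X)\le\min\{\sup f,(2\pi d)^{-1/2}\}\le C$. With (a), these give $\E|\log g(X)|^3\le C$.

\subsection{The low distortion regime}

\begin{thm}\label{thm:low}
Assume (b). As $d\to0$, we have $s/d\to1$ and $\chi^2\triangleq\int(f-g)^2/g=o(d)$. Moreover,
\begin{equation}
0\le R(d)-\uR(d)\le\chi^2,\qquad \big(\sqrt{\cV(d)}-\sqrt{\uV}\big)^2\le\chi^2, \label{eq:gap}
\end{equation}
and, uniformly on $\cD$,
\begin{equation}
\E\Var[\jmath(X)|Y]\le Cd. \label{eq:condvar}
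\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: the derivative of $\jmath$.} Differentiating \eqref{eq:j} gives
\[
\jmath'(x)=\frac{\E[Z|X=x]}{\sqrt s},\qquad \jmath''(x)=\frac{1-\Var[Z|X=x]}s\le\frac1s .
\]
Both $f\jmath'$ and its derivative are integrable. Integration by parts yields
\[
\E\jmath'(X)^2+\frac{s-d}{s^2}=\E\jmath''(X)=-\E[\rho(X)\jmath'(X)]\le\sqrt{J\,\E\jmath'(X)^2}.
\]
As $s\ge d$, it follows that
\begin{equation}
\E\jmath'(X)^2\le J,\qquad 0\le s-d\le Js^2/4. \label{eq:score}
\end{equation}
As $d\to0$ we have $R(d)\ge\uR(d)\to\infty$, so $s\to0$ by convexity. Then \eqref{eq:score} gives $s/d\to1$. In particular, $s\le Cd$ on $\cD$.

\emph{Step 2: the Hellinger distance.} Let $u=\sqrt f$ and $r=u-\sqrt g$. We claim that
\begin{equation}
\|r\|_2=o(\sqrt s), \label{eq:hell}
\end{equation}
so that also $\|r\|_2^2\le Cs$ on $\cD$. Let $f_s=f*\varphi_s$ and $p=\sqrt{ff_s}$. By \eqref{eq:kkt}, $\int p^2/g=\int(w*\varphi_s)f\le1$. Therefore
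\[
\|\sqrt p-\sqrt g\|_2^2\le\int\frac{(p-g)^2}g\le2-2\int p=\|u-\sqrt{f_s}\|_2^2 .
\]
Since $p$ lies between $f$ and $f_s$, we get $\|r\|_2\le2\|u-\sqrt{f_s}\|_2$.

Because $u'\in L^2$, we have $\int\E\big(u(x+\sqrt sG)-u(x)-\sqrt sGu'(x)\big)^2dx=o(s)$. Since $f_s(x)=\E u(x+\sqrt sG)^2$, the triangle inequality gives $\|\sqrt{f_s}-\sqrt{u^2+su'^2}\|_2=o(\sqrt s)$. The function $(\sqrt{u^2+su'^2}-u)/\sqrt s$ is dominated by $|u'|$. It tends to zero a.e., because $u'=0$ a.e.\ on $\{u=0\}$. This proves \eqref{eq:hell}.

\emph{Step 3: the Fisher information of $g$.} We claim that
\begin{equation}
\int g\,\jmath'^2\le C. \label{eq:Jg}
\end{equation}
The set $\{g\le4f\}$ contributes at most $4J$, by \eqref{eq:score}. On $\{g>4f\}$ we have $g\le4r^2$, so the part of this set where $\sqrt s|\jmath'|\le1$ contributes at most $4\|r\|_2^2/s\le C$.

Now let $t=\sqrt s|\jmath'(x)|>1$. Since $\jmath''\le1/s$, one of the points $x'=x\pm\sqrt s$ satisfies $g(x')\ge g(x)e^{t-1/2}$, and so $\sqrt{g(x')}-\sqrt{g(x)}\ge t\sqrt{g(x)}/4$. Such $x$ therefore contribute at most
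\[
\frac{32}s\big\|\sqrt g(\cdot+\sqrt s)-\sqrt g\big\|_2^2\le\frac{32}s\big(2\|r\|_2+\sqrt s\,\|u'\|_2\big)^2\le C .
\]

\emph{Step 4: proof of \eqref{eq:gap}.} By \eqref{eq:Jg}, $\|r'\|_2\le C$. Then \eqref{eq:wF} and \eqref{eq:hell} give
\[
\chi^2\le2\int(1+w)r^2\le8\|r\|_2^2+12\sqrt s\,\|r\|_2\|r'\|_2=o(s).
\]
From \eqref{eq:j},
\[
R(d)-\uR(d)=\E\log w(X)+\tfrac12\big(\log\tfrac ds+1-\tfrac ds\big)\le\E[w(X)-1]=\chi^2 .
\]
The left side is nonnegative by the Shannon lower bound. The standard deviations of $\log f(X)$ and $\log g(X)$ differ by at most $(\E\log^2w(X))^{1/2}$. The inequality $w\log^2w\le(w-1)^2$ gives $\E\log^2w(X)\le\chi^2$.

\emph{Step 5: proof of \eqref{eq:condvar}.} Fix $y$, and let $F(z)=\jmath(y+\sqrt sz)-\E\jmath(y+\sqrt sG)$. Since $\jmath$ is bounded below and $\jmath''\le1/s$, both $F$ and $F'$ grow at most polynomially. Evaluate them at $G$. The Gaussian Poincar\'e inequality gives $\E F^2\le\E F'^2$. Integration by parts gives $\E G^2F^2=\E F^2+2\E GFF'$, whence $\E G^2F^2\le6\E F'^2$. By \eqref{eq:wF}, for $\nu$-a.e.\ $y$,
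\[
\Var[\jmath(X)|Y=y]\le3\E\big[(1+|G|)F^2+2|FF'|\big]\le Cs\int\varphi_s(x-y)\jmath'(x)^2dx .
\]
Integrate with respect to $\nu$ and apply \eqref{eq:Jg}.
\end{proof}

If $\cD$ is compact, \eqref{eq:condvar} follows from \eqref{eq:mom} without (b). It is therefore available for both kinds of $\cD$.

\begin{example}\label{ex:sharp}
The exponent of $d$ in $R(d)-\uR(d)=o(d)$ is optimal. Let
\[
f(x)\propto\varphi_1(x)\Big(1+\sum_{k\ge2}k^{-2}2^{-k}\cos(2^kx)\Big).
\]
This density is continuously differentiable and satisfies (a)--(c). Its Fourier transform at $2^k$ is at least $ck^{-2}2^{-k}$. For $d=4k4^{-k}$, the transform of $\nu*\varphi_d$ at that point has modulus at most $e^{-2k}$. By data processing and Pinsker's inequality, for large $k$,
\[
R(d)-\uR(d)=D\big(P_{X|Y}\|\mathcal N(Y,d)\,\big|\,\nu\big)\ge D(f\|\nu*\varphi_d)\ge\frac{c\,d}{\log^5(1/d)} .
\]
\end{example}

\subsection{Uniform nondegeneracy}

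Put
\[
a(x)\triangleq\E\big[\,|\sD-\E[\sD|X]|\;\big|\,X=x\big],\qquad v_y(x)\triangleq\Big(\frac{(x-y)^2}{2s},\frac{\jmath(x)}{\sqrt s}\Big).
\]
Call $y\in\RR$ \emph{$\delta$-good} if
\begin{equation}
\Big|\int e^{i\langle t,v_y(x)\rangle}K_y(dx)\Big|\le e^{-\delta\|t\|^2}\quad\text{for all }t\in\RR^2\text{ with }\|t\|\le\delta. \label{eq:good}
\end{equation}
Let $\cB_\delta$ be the set of all other $y$. It depends on $d$. By convention, $\dist(x,\emptyset)=\infty$.

\begin{lemma}\label{lem:nd}
There is $\delta>0$ such that, for all $d\in\cD$:
\begin{enumerate}
\item[(i)] $\cV(d)\ge\delta$;
\item[(ii)] $\E a(X)\ge\delta$;
\item[(iii)] $\E\tau(X)\ge1+2\delta$, where $\tau(x)\triangleq\min\{\dist(x,\cB_\delta)^2/d,\,1/\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each assertion weakens as $\delta$ decreases. If one of them fails for every $\delta$, it fails along sequences $\delta_k\to0$ and $d_k\to d_*<\sigma^2$. We index by $k$ the objects attached to $(d_k,\delta_k)$ and pass to subsequences freely. If $d_*>0$, Lemma~\ref{lem:rep} shows that $s_k$, $\nu_k$ and $g_k(x)$ converge to their values at $d_*$. If $d_*=0$, then (b) holds and Theorem~\ref{thm:low} applies.

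(i) If $d_*=0$, then $\cV(d_k)\to\uV>0$. If $d_*>0$, write the variance as half the mean square difference of two independent copies. Fatou's lemma gives $\liminf\cV(d_k)\ge\cV(d_*)$. This is positive, since $\jmath$ is real analytic and nonconstant.

(ii) By Fatou's lemma, it suffices to show that for $P_X$-a.e.\ $x$, the conditional law of $Z$ given $X=x$ converges, with all its moments, to a law under which $Z^2$ is not constant.

If $d_*>0$, convergence holds for every $x$. The limit of $Z^2$ is constant for at most one $x$, since $\nu$ is not a point mass. If $d_*=0$, use
\[
\E[e^{tZ}|X=x]=e^{t^2/2}\,g_k(x-t\sqrt{s_k})/g_k(x).
\]
By \eqref{eq:hell}, $g_k(\cdot-t\sqrt{s_k})\to f$ in $L^1$ for each $t$. Along a subsequence, the right side therefore tends to $e^{t^2/2}$ for all rational $t$ and $P_X$-a.e.\ $x$. The limit law is $\mathcal N(0,1)$.

(iii) We begin with a criterion. Suppose that $p_k\ge0$, $\int p_k\le1$, and that $p_k\to p$ and $v_k\to v$ a.e., where the image of $p(z)dz$ under $v\colon\RR\to\RR^2$ is not carried by a line. Then for all large $k$,
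\begin{equation}
\Big|\int e^{i\langle t,v_k\rangle}p_k\Big|\le e^{-\delta_k\|t\|^2}\quad\text{whenever }\|t\|\le\delta_k. \label{eq:crit}
\end{equation}
Indeed, $1-\cos u\ge u^2/3$ for $|u|\le1$. So for $\|t\|\le1/A$, one minus the square of the left side is at least
\[
\frac13\iint\langle t,v_k(z)-v_k(z')\rangle^2\,1\{\|v_k(z)-v_k(z')\|<A\}\,p_k(z)p_k(z')\,dz\,dz' .
\]
Choose $A$ so that the corresponding form for $(v,p)$ is positive definite. By Fatou's lemma and compactness of the unit circle, the displayed forms are uniformly positive definite for large $k$. This proves \eqref{eq:crit}.

Let $d_*>0$, and suppose that points $y_k\in\cB_k$ converge to $y$ along a subsequence. By the criterion, some nontrivial combination $\alpha(x-y)^2+\beta\jmath(x)$ is constant a.e.\ on $\{f>0\}$. By analyticity it is constant everywhere, so $g$ is symmetric about $y$. A density has at most one center of symmetry. Hence there is $y_0$ such that $\liminf\dist(x,\cB_k)\ge|x-y_0|$ for all $x$. By Fatou's lemma, $\liminf\E\tau_k(X)\ge\sigma^2/d_*>1$, a contradiction.

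Let $d_*=0$. By \eqref{eq:hell}, $r_k(x+\sqrt{s_k}z)/\sqrt{s_k}\to0$ in $L^2(dx\,\varphi_1(z)dz)$, and hence a.e.\ along a subsequence. Also, $\sqrt f$ is differentiable a.e. So for $P_X$-a.e.\ $x$ and a.e.\ $z$,
\[
w_k(x+\sqrt{s_k}z)\to1,\qquad \frac{\log g_k(x+\sqrt{s_k}z)-\log f(x)}{\sqrt{s_k}}\to\rho(x)z .
\]
Fix such an $x$ with $\rho(x)\ne0$. Suppose that $y_k\in\cB_k$ and $(y_k-x)/\sqrt{s_k}\to z_0\in\RR$ along a subsequence. In the variable $z$, the density of $K_{y_k}$ tends to $\varphi_1(z-z_0)$. After subtraction of a constant vector, $v_{y_k}$ tends to $((z-z_0)^2/2,-\rho(x)z)$. This is a parabola, which contradicts the criterion. Hence $\dist(x,\cB_k)^2/d_k\to\infty$. Since $\PP[\rho(X)\ne0]>0$, we get $\E\tau_k(X)\to\infty$, again a contradiction.
\end{proof}

\begin{remark}\label{rem:slb}
Under (b), replace $(s,g,w)$ by $(d,f,1\{f>0\})$, so that $\jmath$ becomes $-\log f-\frac12\log(2\pi ed)$ on $\{f>0\}$. Then \eqref{eq:kkt} and \eqref{eq:com} remain true. The case $d_*=0$ above applies with $r_k=0$. It shows that (iii) also remains true, for some $\delta$ and all $d\le\delta$.
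\end{remark}

\section{Nonasymptotic analysis of lattice quantization}\label{sec:lat}

\subsection{Lattices and covering density}

Call a full-rank lattice $\cC\subset\RR^n$ \emph{admissible} if its covering radius is at most $\sqrt{nd}$. Let $q_\cC$ be its nearest-neighbor quantizer and $V_\cC$ its cell volume. Let $\Theta_\cC$ be the volume of a ball of radius $\sqrt{nd}$ divided by $V_\cC$. There are absolute constants such that, for $n\ge2$,
\begin{equation}
cn\le\inf_{\cC\text{ admissible}}\Theta_\cC\le Cn\log^2n. \label{eq:cover}
\end{equation}
The lower bound is due to Coxeter, Few and Rogers \cite{CFR}. The upper bound follows from the result of Gao, Liu, Pikhurko and Sun \cite{GLPS}. Rogers' older bound $n(\log n)^{O(1)}$ \cite{Rog} would serve equally well here. Put
\begin{equation}
\Delta\triangleq\log\frac{(2\pi ed)^{n/2}}{V_\cC}=\log\Theta_\cC+\tfrac12\log n+O(1),\qquad N\triangleq nd+\Delta, \label{eq:Delta}
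\end{equation}
where we used Stirling's formula. By \eqref{eq:cover}, for all large $n$,
\begin{equation}
\log n\le N\le2(nd+\log\Theta_\cC). \label{eq:N}
\end{equation}

\subsection{The information at the output of a lattice quantizer}

For $y\in\cC$, let $\imath(y)\triangleq-\log\PP[q_\cC(X^n)=y]$. Kostina \cite{K} bounds $\imath$ through the largest variation of the log-density over a cell, which is of order $n\sqrt d$. The next result identifies the actual correction as $Jnd/2$. Define $\Xi$ by
\begin{equation}
\imath(q_\cC(X^n))=\sum_{i=1}^n\log\frac1{f(X_i)}-\log V_\cC+\frac{Jnd}2+\Xi. \label{eq:Xi}
\end{equation}

\begin{thm}\label{thm:info}
Assume (c). For every $\eta>0$ there are $d_0,n_0,C_\eta$ with the following property. If $d\le d_0$ and $n\ge n_0$, every admissible lattice has a subset $\cG$ such that $\PP[q_\cC(X^n)\notin\cG]\le C_\eta/n$ and
\begin{equation}
\PP\big[\,|\Xi|>j\eta N\,\big|\,q_\cC(X^n)=y\big]\le2^{-j}\quad\text{for all }y\in\cG,\ j=1,2,\dots \label{eq:Xitail}
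\end{equation}
\end{thm}

We use two concentration inequalities.
\begin{itemize}
\item (Talagrand \cite{Tal}.) If $F$ is a convex $L$-Lipschitz function of independent variables with values in $[-B,B]$, then $\log\E e^{u(F-\E F)}\le CB^2L^2u^2$ for all real $u$, with $C$ absolute.
\item (Maurey and Pisier \cite{Pis}.) If $F\colon\RR\to\RR$ is locally Lipschitz and $\E F(G)=0$, then $\E e^{F(G)}\le\E\exp(\pi^2F'(G)^2/8)$.
\end{itemize}

\begin{proof}
Let $U$ be uniform on the Voronoi cell of the origin, and define the convex functional $\Psi(H)=\log\E e^{H(U)}$. On the cell, the $\mathcal N(0,d\,\mathbf I)$ density is at least $(2\pi ed)^{-n/2}=e^{-\Delta}/V_\cC$. So for $H(u)=\sum_iH_i(u_i)$,
\begin{equation}
\Psi(H)\le\Delta+\sum_i\log\E e^{H_i(\sqrt dG)}. \label{eq:dom}
\end{equation}
Fix $0<\kappa\le1/4$. In this proof $C$ depends only on $f$, while $C_\kappa$ and the smallness of $d$ may depend on $\kappa$ too.

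If $H$ is linear, then $\Psi(H)\ge0$ by the symmetry of $U$, and for any $\tilde H$,
\begin{equation}
|\Psi(H+\tilde H)-\Psi(H)|\le\kappa\Big(\Psi(2H)+\max_\pm\Psi(\pm\tilde H/\kappa)\Big). \label{eq:pert}
\end{equation}
To see this, apply convexity to $H\pm\tilde H=(1-2\kappa)H+\kappa(2H)+\kappa(\pm\tilde H/\kappa)$, and use $\Psi(H+\tilde H)\ge2\Psi(H)-\Psi(H-\tilde H)$.

Choose a bounded function $b$ with $\E b(X)=0$ and $\E(b(X)-\rho(X))^2\le\kappa^2$. This is possible since $\E\rho(X)=0$. Let $B=4\sup|b|$, and write $b(X^n)=(b(X_1),\dots,b(X_n))$.

\emph{Step 1: linear functions.} Let $F(v)=\log\E e^{\langle v,U\rangle}$. We show that for each $t\in[0,4]$, with probability at least $1-2/n$,
\begin{equation}
|F(tb(X^n))-t^2Jnd/2|\le C\kappa N. \label{eq:lin}
\end{equation}
The function $F$ is convex, and $0\le F(v)\le\Delta+d\|v\|^2/2$ by \eqref{eq:dom}. Move from $v\in[-B,B]^n$ a distance $\sqrt{N/d}\ge\sqrt n$ in the direction of the gradient. Convexity gives
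\[
\|\nabla F(v)\|\le\frac{\Delta+(B+1)^2N/2}{\sqrt{N/d}}\le C_\kappa\sqrt{dN}.
\]
By Talagrand's inequality, with probability at least $1-2/n$,
\[
\big|F(tb(X^n))-\log\E e^{F(tb(X^n))}\big|\le C_\kappa\big(\sqrt{dN\log n}+dN\big)\le\kappa N,
\]
where the last step uses \eqref{eq:N} and the smallness of $d$.

Let $\lambda(z)=\log\E e^{tzb(X)}$, so that $0\le\lambda(z)\le B^2z^2/2$. By Fubini's theorem, $\log\E e^{F(tb(X^n))}=\Psi(\sum_i\lambda(u_i))$. By dominated convergence,
\[
\bar\lambda\triangleq\E\lambda(\sqrt dG)=\big(t^2\E b(X)^2/2+o(1)\big)d
\]
uniformly in $t$. The centered variable $\lambda(\sqrt dG)-\bar\lambda$ is at most $B^2d(G^2+1)$ in absolute value. So its log-moment generating function at $\pm1/\kappa$ is at most $C_\kappa d^2\le d$. Now \eqref{eq:dom} and \eqref{eq:pert} with $H=0$ give $|\Psi(\sum_i\lambda(u_i))-n\bar\lambda|\le\kappa N$. Since $|\E b(X)^2-J|\le C\kappa$, \eqref{eq:lin} follows.

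\emph{Step 2: the log-density.} For $y\in\cC$, let
\[
H_y(u)=\sum_i\big(\log f(y_i+u_i)-\E\log f(y_i+\sqrt dG)\big).
\]
We show that for each $t\in[0,2]$, with probability at least $1-C_\kappa/n$, the point $y=q_\cC(X^n)$ satisfies
\begin{equation}
|\Psi(tH_y)-t^2Jnd/2|\le C\kappa N. \label{eq:free}
\end{equation}
For scalars $x,z$, define
\[
\Gamma(x,z)=\log\E\exp\Big(\frac{5d}{\kappa^2}\big(\rho(z+\sqrt dG)-b(x)\big)^2\Big),\qquad \Gamma^*(x)=\sup_z\frac{\Gamma(x,z)-(x-z)^2}d .
\]
Take $H(u)=t\langle b(X^n),u\rangle$ and $\tilde H=tH_y-H$. By \eqref{eq:dom}, the Maurey--Pisier inequality and $\|X^n-y\|^2\le nd$,
\begin{equation}
\Psi(\pm\tilde H/\kappa)\le\Delta+\sum_i\Gamma(X_i,y_i)\le N+d\sum_i\Gamma^*(X_i). \label{eq:rem}
\end{equation}
By (c), $0\le\Gamma(x,z)\le C_\kappa d(1+z^2)$ for small $d$. So the supremum defining $\Gamma^*$ may be restricted to $(x-z)^2\le C_\kappa d(1+x^2)$, and $0\le\Gamma^*(x)\le C_\kappa(1+x^2)$.

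At a Lebesgue point $x$ of $\rho$, we have $\Gamma(x,z)/d\to5\kappa^{-2}(\rho(x)-b(x))^2$ as $d\to0$, uniformly over those $z$. Thus $\Gamma^*(x)$ has the same limit. By dominated convergence, $\E\Gamma^*(X)\le6$ for small $d$. Since $\E X^4<\infty$, Chebyshev's inequality shows that the right side of \eqref{eq:rem} is at most $8N$ with probability at least $1-C_\kappa/n$. Inserting this, and \eqref{eq:lin} for $t$ and $2t$, into \eqref{eq:pert} proves \eqref{eq:free}.

\emph{Step 3: conclusion.} Let $\cG$ be the set of $y\in\cC$ that satisfy \eqref{eq:free} for $t=1$ and $t=1\pm\sqrt\kappa$. Given $q_\cC(X^n)=y$, the vector $X^n-y$ has density $e^{H_y-\Psi(H_y)}$ with respect to the law of $U$, and
\[
\Xi=H_y(X^n-y)-\Psi(H_y)-Jnd/2 .
\]
So for $y\in\cG$ and $u=\pm\sqrt\kappa$,
\[
\log\E\big[e^{u\Xi}\,\big|\,q_\cC(X^n)=y\big]=\Psi((1+u)H_y)-(1+u)\Psi(H_y)-uJnd/2\le C\kappa N .
\]
Choose $\kappa$ so that $C\sqrt\kappa\le\eta/2$. By Chernoff's bound, the left side of \eqref{eq:Xitail} is at most $2e^{-j\sqrt\kappa\,\eta N/2}$. By \eqref{eq:N}, this is at most $2^{-j}$ for large $n$.
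\end{proof}

\section{Asymptotic analysis}

\subsection{Optimal codes}\label{sec:opt}

Let $M^\star(n,d,\epsilon)$ be the least number of closed balls of radius $\sqrt{nd}$ whose union contains $X^n$ with probability at least $1-\epsilon$. Thus $R(n,d,\epsilon)=\frac1n\log M^\star(n,d,\epsilon)$.

\begin{thm}\label{thm:main}
Let $X$ have a density satisfying (a), and fix $0<\epsilon<1$ and $0<d_0\le d_1<\sigma^2$. Then
\begin{equation}
\Big|\log M^\star(n,d,\epsilon)-nR(d)-\sqrt{n\cV(d)}\,\Qi-\tfrac12\log(1+nd)\Big|\le C \label{eq:main}
\end{equation}
for all $n\ge1$ and $d_0\le d\le d_1$. If (b) also holds, then \eqref{eq:main} holds with a single constant for all $n\ge1$ and $0<d\le d_1$.
\end{thm}

It suffices to treat $n\ge n_0$, with $n_0$ independent of $d\in\cD$. Indeed, for bounded $n$ and compact $\cD$, every term in \eqref{eq:main} is bounded. For bounded $n$ under (b), $M^\star$ is of order $d^{-n/2}$: the lower bound holds because $f$ is bounded, and the upper bound follows by covering a fixed cube. In that case also $R(d)=-\frac12\log d+O(1)$, by \eqref{eq:gap}.

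For $x^n,y^n\in\RR^n$, write
\[
\ell=\sqrt{1+nd},\qquad S=\sum_i\jmath(x_i),\qquad W=\frac{\|x^n-y^n\|^2-nd}{2s}.
\]
By \eqref{eq:mom}, Lemma~\ref{lem:nd}(i) and the Berry--Esseen theorem,
\begin{equation}
\sup_\gamma\Big|\PP[S>\gamma]-Q\Big(\frac{\gamma-nR(d)}{\sqrt{n\cV(d)}}\Big)\Big|\le\frac C{\sqrt n}. \label{eq:BE}
\end{equation}

\begin{proof}[Proof of the converse part]
With $\delta$ and $\tau$ as in Lemma~\ref{lem:nd}, let $\mathcal T=\{x^n:\sum_i\tau(x_i)\ge(1+\delta)n\}$. By Chebyshev's inequality, $\PP[X^n\notin\mathcal T]\le C/n$.

Suppose that the ball centered at $y^n$ contains a point $x^n\in\mathcal T$. The indices with $y_i\in\cB_\delta$ contribute at most $\|x^n-y^n\|^2/d\le n$ to $\sum_i\tau(x_i)$. Every other index contributes at most $1/\delta$. So at least $\delta^2n$ coordinates of $y^n$ are $\delta$-good.

Let $K=K_{y_1}\times\dots\times K_{y_n}$. By \eqref{eq:kkt} and \eqref{eq:good}, the image of $K$ under $(W,S/\sqrt s)$ has a Fourier transform bounded by $e^{-\delta^3n\|t\|^2}$ for $\|t\|\le\delta$. Esseen's inequality \cite{Ess} states that a finite measure $\mu$ on $\RR^k$ gives every unit cube mass at most $C(k,\delta)\int_{\|t\|\le\delta}|\hat\mu|$. Apply it with $k=1$ and $k=2$. For all unit intervals $A,A'$, we obtain
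\begin{equation}
K[W\in A,\ S\in A']\le C\min\Big\{\frac1{\sqrt n},\frac1{n\sqrt d}\Big\}\le\frac C{\ell\sqrt n}. \label{eq:local}
\end{equation}
By \eqref{eq:com} and a summation over unit squares,
\[
\PP\big[\|X^n-y^n\|^2\le nd,\ S>\gamma\big]=\int e^{W-S}\,1\{W\le0,\,S>\gamma\}\,dK\le\frac{Ce^{-\gamma}}{\ell\sqrt n}.
\]
Summing over the balls that meet $\mathcal T$, we see that any code with $M$ balls satisfies
\[
\epsilon\ge\PP[S>\gamma]-\frac Cn-\frac{CMe^{-\gamma}}{\ell\sqrt n}.
\]
Take $\gamma=\log(M/\ell)$ and apply \eqref{eq:BE}. For large $n$ this gives $\log(M/\ell)\ge nR(d)+\sqrt{n\cV(d)}\,\Qi-C$.
\end{proof}

\begin{proof}[Proof of the achievability part]
Let $(X_i,Y_i)$ be independent copies of the optimal pair. Put
\[
\psi(y)=\E[\jmath(X)|Y=y],\qquad \xi_i=\jmath(X_i)-\psi(Y_i),\qquad T=\sum_i\psi(Y_i).
\]
Then $S-T=\sum_i\xi_i$ and $\E\xi_i=0$. By \eqref{eq:condvar}, $\E\xi_i^2\le Cd$.

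\emph{Step 1: the codebook.} Given $\gamma$, draw $M=\lceil\ell e^\gamma\rceil$ codewords independently from
\[
\pi(dy^n)=\Omega^{-1}e^{-|T-\gamma|/(2\ell)}\,\nu^n(dy^n),
\]
where $\Omega$ is the normalizing constant. We claim that $\Omega\le C\ell/\sqrt n$. If $\Var\psi(Y)\ge\cV(d)/2$, then \eqref{eq:mom}, Jensen's inequality and the Berry--Esseen theorem show that $T$ lies in any unit interval with probability at most $C/\sqrt n$. The claim follows by summation. Otherwise $\E\xi_i^2\ge\cV(d)/2$, so $d\ge c$ and the claim follows from $\Omega\le1$.

Let $p(x^n)$ be the probability that one codeword lies within $\sqrt{nd}$ of $x^n$. We have $\nu^n(dy^n)=e^{W-S}P_{Y^n|X^n=x^n}(dy^n)$ and $|T-\gamma|/(2\ell)\le|S-\gamma|/2+|S-T|/\ell$. So whenever $S\le\gamma$,
\begin{equation}
Mp(x^n)\ge c\,e^{(\gamma-S)/2}\,\Upsilon(x^n),\qquad \Upsilon(x^n)\triangleq\sqrt n\,\E\big[e^{W-|S-T|/\ell}\,1\{W\le0\}\,\big|\,X^n=x^n\big]. \label{eq:Mp}
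\end{equation}

\emph{Step 2: a lower bound on $\Upsilon$.} Split the indices into two sets $I_1,I_2$, each of size at least $n/3$. Put $m(x)=\E[\sD|X=x]-d/(2s)$ and $\mu_k(x)=\E[\xi_1^k|X_1=x]$. For $j=1,2$, define
\[
\Lambda_j=1+\frac1n\Big(\sum_{i\in I_j}m(x_i)\Big)^2+\frac1\ell\Big|\sum_{i\in I_j}\mu_1(x_i)\Big|+\frac1{\ell^2}\sum_{i\in I_j}\mu_2(x_i).
\]
Both $m(X)$ and $\mu_1(X)$ are centered, $\E m(X)^2\le C$, and $\E\mu_1(X)^2\le\E\mu_2(X)\le Cd$. Hence $\E\Lambda_j\le C$.

Let $\alpha=\delta/6$, and let $\mathcal U$ be the set of $x^n$ such that
\[
\sum_{i\in I_j}a(x_i)\ge\alpha n\ \ (j=1,2),\qquad \Big|\sum_im(x_i)\Big|\le\frac{\alpha n}2,\qquad \sum_i\E[\sD^3|X=x_i]\le n(\E\sD^3+1).
\]
By \eqref{eq:mom}, Lemma~\ref{lem:nd}(ii) and Chebyshev's inequality, $\PP[X^n\notin\mathcal U]\le C/n$. We show that
\begin{equation}
\Upsilon(x^n)\ge e^{-C(\Lambda_1+\Lambda_2)}\quad\text{for }x^n\in\mathcal U. \label{eq:Ups}
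\end{equation}

Condition on $X^n=x^n\in\mathcal U$. Let $\zeta_i$ be $\frac12\operatorname{sgn}(\sD_i-\E[\sD_i|x_i])$ minus its conditional mean. Then $|\zeta_i|\le1$ and $\E[\zeta_i\sD_i|x_i]=a(x_i)/2$. Set
\[
\theta=-\frac{2\sum_im(x_i)}{\sum_ia(x_i)},\qquad\text{so that}\qquad |\theta|\le\tfrac12,\quad n\theta^2\le C(\Lambda_1+\Lambda_2).
\]
Let $\tilde\PP$ be the product probability measure with density $\prod_i(1+\theta\zeta_i)$ relative to $P_{Y^n|X^n=x^n}$. By the choice of $\theta$, $\tilde\E W=0$.

Each factor of this density lies in $[\frac12,\frac32]$. So under $\tilde\PP$ the variance of $\sD_i$ is at least $a(x_i)^2/2$, the variance of $\sum_{I_j}\sD_i$ lies in $[cn,Cn]$, and the third absolute central moments sum to at most $Cn$. By the Berry--Esseen theorem, there is a constant $A$ such that, for large $n$, the event $\mathcal E=\{-A\le W\le0\}$ satisfies $\tilde\PP[\mathcal E]\ge n^{-1/2}$. The same theorem, applied to the other half of the indices, gives $\tilde\PP[\mathcal E\,|\,(Y_i)_{i\in I_j}]\le Cn^{-1/2}$. Consequently,
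\begin{equation}
\tilde\E[F|\mathcal E]\le C\,\tilde\E F\quad\text{for every nonnegative function $F$ of }(Y_i)_{i\in I_j}. \label{eq:half}
\end{equation}
By $1+\theta\zeta_i\le e^{\theta\zeta_i}$, Jensen's inequality and \eqref{eq:half},
\[
-\log\Upsilon(x^n)\le A+\tilde\E\Big[\theta\sum_i\zeta_i+\frac1\ell\Big|\sum_i\xi_i\Big|\ \Big|\ \mathcal E\Big]
\le A+C\sum_{j=1}^2\tilde\E\Big[\Big|\theta\sum_{I_j}\zeta_i\Big|+\frac1\ell\Big|\sum_{I_j}\xi_i\Big|\Big].
\]
We have $|\tilde\E\zeta_i|\le|\theta|$, $|\tilde\E\xi_i-\mu_1(x_i)|\le|\theta|\sqrt{\mu_2(x_i)}$ and $\tilde\E\xi_i^2\le2\mu_2(x_i)$. Bounding each sum by its mean and standard deviation,
\[
\tilde\E\Big|\theta\sum_{I_j}\zeta_i\Big|\le n\theta^2+|\theta|\sqrt n,\qquad
\tilde\E\Big|\sum_{I_j}\xi_i\Big|\le\Big|\sum_{I_j}\mu_1(x_i)\Big|+\big(|\theta|\sqrt n+\sqrt2\big)\Big(\sum_{I_j}\mu_2(x_i)\Big)^{1/2}.
\]
The inequality of arithmetic and geometric means now gives \eqref{eq:Ups}.

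\emph{Step 3: averaging.} Use $(1-p)^M\le\min\{1,1/(Mp)\}$, \eqref{eq:Mp}, \eqref{eq:Ups} and $\Lambda_1+\Lambda_2\le2\max_j\Lambda_j$. The excess-distortion probability, averaged over codebooks, is at most
\[
\PP[S>\gamma]+\frac Cn+\sum_{j=1}^2\E\min\big\{1,e^{C\Lambda_j-|S-\gamma|/2}\big\}.
\]
In the $j$th summand, condition on $(X_i)_{i\in I_j}$. This fixes $\Lambda_j$. By \eqref{eq:BE} for the remaining indices, $S$ still lies in any unit interval with probability at most $C/\sqrt n$. So the summand is at most $C\E\Lambda_j/\sqrt n\le C/\sqrt n$.

By \eqref{eq:BE}, for large $n$ the total is at most $\epsilon$ if $\gamma=nR(d)+\sqrt{n\cV(d)}\,\Qi+C$ with $C$ large enough. This $\gamma$ is positive for large $n$, because $R(d)\ge R(d_1)>0$. Therefore $\log M^\star\le\gamma+\log\ell+\log2$.
\end{proof}

The range in Theorem~\ref{thm:main} cannot be extended to all of $(0,\sigma^2)$. For the Gaussian source, $\cV(d)=\frac12$ and $R(d)\to0$ as $d\uparrow\sigma^2$. So for $\epsilon>\frac12$, a uniform bound would make $\log M^\star$ negative for large $n$.

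\begin{cor}\label{cor:slb}
Assume (b) and $\E|\log f(X)|^3<\infty$, and fix $0<\epsilon<1$. There are $d_0>0$ and a function $\omega(d)=o(d)$ such that, for all $n\ge1$ and $0<d\le d_0$,
\[
-\frac Cn\le R(n,d,\epsilon)-\uR(d)-\sqrt{\frac{\uV}n}\,\Qi-\frac{\log(1+nd)}{2n}\le\omega(d)+\frac Cn .
\]
\end{cor}

\begin{proof}
The upper bound, with $\omega=2\chi^2$, follows from Theorems~\ref{thm:low} and~\ref{thm:main}, since $\sqrt{n\chi^2}\,|\Qi|\le n\chi^2+\Qi^2$. The converse proof above used only \eqref{eq:kkt}, \eqref{eq:com}, Lemma~\ref{lem:nd}(iii) and \eqref{eq:BE}. All of these hold after the substitution in Remark~\ref{rem:slb}, with $\uR(d)$ and $\uV$ in place of $R(d)$ and $\cV(d)$. This gives the lower bound.
\end{proof}

Letting $n\to\infty$ shows that any valid $\omega(d)$ is at least $R(d)-\uR(d)$. By Example~\ref{ex:sharp}, no higher power of $d$ is possible in general.

\subsection{Lattice quantizers}\label{sec:latasy}

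The scheme of \cite{K} applies an admissible lattice quantizer, keeps its most probable outputs, and counts every other output as an error. Accordingly, let $M_\cC(\epsilon)$ be the least number of Voronoi cells with total probability at least $1-\epsilon$. Let $L(n,d,\epsilon)$ be the infimum of $\frac1n\log M_\cC(\epsilon)$ over admissible lattices.

\begin{thm}\label{thm:lat}
Assume (c) and $\E|\log f(X)|^3<\infty$, and fix $0<\epsilon<1$. For every $\eta>0$ there are $d_0,n_0$ such that, for $d\le d_0$, $n\ge n_0$ and every admissible lattice,
\begin{equation}
\Big|\log M_\cC(\epsilon)-n\uR(d)-\sqrt{n\uV}\,\Qi-\frac{Jnd}2-\log\Theta_\cC\Big|\le\eta\,(nd+\log\Theta_\cC). \label{eq:latmain}
\end{equation}
Consequently, by \eqref{eq:cover}, the expansion \eqref{eq:intro3} holds.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:info}, and put $\beta=\eta N$. We take $n$ large depending on $\eta$; in particular, $\beta\ge1$ and $C_\eta/n\le n^{-1/2}$. The other constants below do not depend on $\eta$. Let
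\[
\underline S=-\sum_i\log f(X_i),\qquad I=\underline S+\Xi,\qquad t_0=nh(X)+\sqrt{n\uV}\,\Qi,\qquad t_1=\frac{Jnd}2-\log V_\cC .
\]
By \eqref{eq:Xi}, $I=\imath(q_\cC(X^n))-t_1$ is a function of the quantizer output. We write $\cG$ also for the event $\{q_\cC(X^n)\in\cG\}$.

Let $A$ be an interval of length $\beta$. By \eqref{eq:Xitail} with $j=1$ and the Berry--Esseen theorem,
\begin{equation}
\PP[I\in A,\ \cG]\le2\,\PP[\dist(\underline S,A)\le\beta]\le C\beta/\sqrt n. \label{eq:Ilocal}
\end{equation}
Split according to the size of $|I-t|/\beta$, and use \eqref{eq:Xitail} and \eqref{eq:Ilocal}. For every $t$,
\begin{equation}
\big|\PP[I>t]-\PP[\underline S>t]\big|\le\PP\big[|\Xi|\ge|I-t|\big]\le\frac1{\sqrt n}+\frac{C\beta}{\sqrt n}\sum_{j\ge0}2^{-j}. \label{eq:Icdf}
\end{equation}
It follows that there is a constant $C'$ for which $t_\pm=t_0\pm C'\beta$ satisfy
\begin{equation}
\PP[I>t_-]\ge\epsilon+n^{-1/2},\qquad \PP[I>t_+]\le\epsilon-n^{-1/2}. \label{eq:quant}
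\end{equation}
Indeed, if $\beta\le c\sqrt n$ with $c$ small, use \eqref{eq:Icdf} and the Berry--Esseen theorem. If $\beta>c\sqrt n$, Chebyshev's inequality for $\underline S$ and \eqref{eq:Xitail} show that $\PP[|I-t_0|\ge C'\beta]\le\frac12\min\{\epsilon,1-\epsilon\}$ once $C'$ and $n$ are large.

For the converse, any $M$ cells have total probability at most $\PP[I\le t_-]+Me^{-t_--t_1}$. By \eqref{eq:quant},
\[
\log M_\cC(\epsilon)\ge t_-+t_1-\tfrac12\log n .
\]
For achievability, keep the points of $\cG$ at which $I\le t_+$. By \eqref{eq:quant}, their total probability is at least $1-\epsilon$. By \eqref{eq:Ilocal}, their number is
\[
\E\big[e^{I+t_1}\,1\{I\le t_+,\ \cG\}\big]\le e^{t_++t_1}\,\frac{C\beta}{\sqrt n}\sum_{j\ge0}e^{-j\beta}.
\]
Thus $\log M_\cC(\epsilon)=t_0+t_1-\frac12\log n+O(\eta N)$. By \eqref{eq:Delta} and \eqref{eq:N}, this is \eqref{eq:latmain} with $C\eta$ in place of $\eta$, and $\eta$ was arbitrary.
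\end{proof}

\section{Conclusion}

For a memoryless source with a density, Theorem~\ref{thm:main} gives the minimum code size under mean-square error up to a constant factor. When the Fisher information is finite, a single formula covers fixed distortion, fixed blocklength and every regime in between, with a transition at $nd\approx1$. Corollary~\ref{cor:slb} shows that replacing $R(d)$ and $\cV(d)$ by the Shannon lower bound and the varentropy costs $o(d)+O(1/n)$ in rate. By Theorem~\ref{thm:lat}, a lattice covering followed by a lossless coder costs about $Jd/2+\log n/n$, and no choice of lattice avoids this.

We have not treated the other distortion measures or the sources with memory considered in \cite{K}. Densities with jumps, such as the uniform density, are covered by Theorem~\ref{thm:main} only when $d$ is bounded away from zero. Their behavior in the joint limit is left open.

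\end{document}
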